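\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
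\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\dv}{div}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The kernel of an Eisenstein prime at composite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fm$ be an Eisenstein prime of the Hecke ring of level $N$, of residue characteristic $\ell$, and suppose that $\ell^2$ does not divide $N$. For odd $\ell$ we compute the dimension of $J_0(N)[\fm]$ with no other assumption on $N$ or $\fm$. In particular, we prove Yoo's conjecture on rational Eisenstein primes at non-squarefree level. We also determine the kernel in Yoo's setting when $\ell=2$. There the dimension can be exponential in the number of prime divisors of $N$.
\end{abstract}
\maketitle

\section{Introduction}
For a positive integer $N$, let $\T(N)$ be the ring generated by all the Hecke operators $T_n$ on the Jacobian $J_0(N)$ of $X_0(N)$. Let $\fm$ be a maximal ideal of $\T(N)$, with residue field $k$ of characteristic $\ell$, and let $\rho_\fm$ be the associated semisimple representation of $G_\Q:=\Gal(\ov\Q/\Q)$. The ideal $\fm$ is {\sf Eisenstein} if $\rho_\fm$ is reducible. It is {\sf rational Eisenstein} if $\rho_\fm\simeq\mathbf 1\oplus\chi$, where $\chi$ is the mod $\ell$ cyclotomic character. We study the dimension over $k$ of
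\[
J_0(N)[\fm]:=\{x\in J_0(N)(\ov\Q):\fm x=0\}
\]
for Eisenstein $\fm$. For prime $N$, Mazur \cite{M77} showed that it is always $2$.

To describe what is known at composite level we use the notation of Yoo \cite{Yoo}. Write $N=\prod_{i=1}^s p_i\prod_{i=1}^t q_i\prod_{i=1}^u r_i^{e(i)}$, where $e(i)\geq2$ and $q_i\equiv-1\pmod\ell$, and suppose that
\[
\fm_\ell(s,t,u):=(\ell,\ T_{p_i}-1,\ T_{q_i}+1,\ T_{r_i},\ T_p-p-1:\text{ all $i$ and all primes }p\nmid N)
\]
is maximal. Let $s_0$ and $u_0$ count the $p_i$ and the $r_i$ that are $1$ modulo $\ell$, and let $u_1$ count the $r_i$ that are $\pm1$ modulo $\ell$. For $\ell\nmid6N$ the dimension has been computed in the following cases.
\begin{itemize}
\item For $u=0$, Ribet and Yoo showed that it is $1+s_0+t$ if $s_0\neq s$, and $1+2s$ if $s_0=s$ and $t=0$ (see \cite[Th.~1.1(5)]{Yoo19}).
\item For $u=0$ and $s=1$, it was determined by Wake and Wang-Erickson \cite[Cor.~1.5.2]{WWE}.
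\item For $u\geq1$, Yoo \cite[Th.~1.3]{Yoo} showed that it is $1+s_0+t+u_1$, provided that $s_0\neq s$, or $u_0\neq u$, or $t=0$.
\end{itemize}
Yoo conjectured that the last proviso is unnecessary (\cite[Conj.~1.4]{Yoo}, \cite[Conj.~1.2(5)]{Yoo19}). Our first result confirms this.

\begin{theorem}\label{thm:yoo}
Let $\ell\nmid 6N$ and let $\fm=\fm_\ell(s,t,u)$ be maximal, with $u\geq1$. Then
\[
\dim J_0(N)[\fm]=1+s_0+t+u_1.
\]
\end{theorem}

This is a special case of a formula which also allows squarefree $N$, the prime $\ell=3$, levels divisible by $\ell$, and Eisenstein primes that are not rational. Let $\ell$ be odd with $\ell^2\nmid N$, and let $\fm$ be any Eisenstein prime containing $\ell$. Then
\[
\rho_\fm\simeq\psi\oplus\psi^{-1}\chi
\]
for a unique character $\psi$ unramified at $\ell$, and $\psi$ is unramified at every $p$ with $T_p\notin\fm$ (Lemma \ref{lem:reduce} and Section \ref{sec:generator}). Let $G_p$ denote a decomposition group at $p$, and put
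\begin{align*}
\cS_\fm&:=\{p\mid N,\ p\neq\ell:\ T_p\in\fm\ \text{ or }\ T_p\equiv p\,\psi(p)^{-1}\ (\mathrm{mod}\ \fm)\},\\
\Sel_\fm&:=\{c\in H^1(\Q,k(\psi^2\chi^{-1})):\ c|_{G_\ell}=0,\ c\text{ is unramified outside }\cS_\fm\}.
\end{align*}
We say that $\fm$ is of {\sf Shimura type} if $\psi=1$ and $T_p-p\in\fm$ for all $p\mid N$. We call it {\sf exceptional} if, in addition, exactly one prime divisor $p_0$ of $N$ is $1$ modulo $\ell$. Let $\Sigma(N)\subset J_0(N)$ be the Shimura subgroup. Here is our main theorem.

\begin{theorem}\label{thm:main}
Let $\ell$ be an odd prime with $\ell^2\nmid N$, and let $\fm$ be an Eisenstein prime of $\T(N)$ containing $\ell$. If $\fm$ is not exceptional, then
\[
\dim J_0(N)[\fm]=1+\dim\Sigma(N)[\fm]+\dim\Sel_\fm.
\]
If $\fm$ is exceptional, then
\[
\dim J_0(N)[\fm]=2+\dim\{c\in\Sel_\fm:c|_{G_{p_0}}=0\}.
\]
\end{theorem}

The group $\Sigma(N)[\fm]$ is known from \cite{LO}. It vanishes unless $\fm$ is of Shimura type. In that case its dimension is the number of primes $p\mid N$ with $p\equiv1\pmod\ell$, except that the modulus is $9$ when $\ell=3$ and no prime divisor of $N$ is $2$ modulo $3$. For rational Eisenstein primes $\Sel_\fm$ is equally explicit.

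\begin{corollary}\label{cor:explicit}
Suppose that $\psi^2=1$, and let $w$ be the number of $p\in\cS_\fm$ with $p\equiv\pm1\pmod\ell$. Then $\dim\Sel_\fm=w$, unless $\ell=3$ and $\cS_\fm$ contains a prime $p\not\equiv\pm1\pmod 9$, in which case $\dim\Sel_\fm=w-1$. In particular, if $\ell\geq5$ and $\fm=\fm_\ell(s,t,0)$ with $s=s_0\geq2$, then $\dim J_0(N)[\fm]=1+2s+t$.
\end{corollary}

In characteristic $2$ the answer has a different shape.

\begin{theorem}\label{thm:two}
Let $4\nmid N$ and let $\fm=\fm_2(s,t,u)$ be maximal, with $u\geq1$. Let $G$ be the Galois group over $\Q$ of the compositum of the quadratic subfields of $\Q(\mu_p)$, for the odd primes $p\mid N$. Let $\tau_p\in G$ generate the inertia group at $p$, and let $\p_p\in G$ be a Frobenius element at $p$. Then the Galois module $J_0(N)[\fm]$ is dual to
\[
\Lambda:=\F_2[G]\big/\big(\p_2-1,\ (\tau_p-1)(\p_p-1):\ p\text{ odd},\ p\,\|\,N\big).
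\]
\end{theorem}

For example, if no odd prime divides $N$ exactly once, then the dimension is $2^u$ when all $r_i\equiv\pm1\pmod8$, and $2^{u-1}$ otherwise.

\medskip
We now outline the proofs. We attach $q$-expansions to torsion points, refining the logarithmic derivative used by Mazur \cite[Ch.~II, \S14]{M77}. The unbounded denominators theorem of Calegari, Dimitrov and Tang \cite{CDT} then shows that, up to the Shimura subgroup, the $\fm$-adic Tate module is generated by one element under the Hecke and Galois actions. This replaces Vatsal's theorem on $\mu$-type subgroups \cite{Va}, which is used in \cite{Yoo}. (Denominators on abelian covers of modular curves were studied earlier in \cite{KuL}.)

For odd $\ell$, this gives the upper bound. For the lower bound we do not construct extensions one prime at a time, as in \cite{Yoo}. We work modulo the whole Eisenstein ideal, whose index is at least the order of a Selmer group, and a Fitting ideal forces every extension to occur. This lattice argument goes back to Ribet \cite{R76} and Mazur--Wiles \cite{MW}; see also \cite{Ku}. Ideals of Shimura type need two more ingredients. One is the level raising device of Ribet and Yoo \cite[\S4.2]{Yoo}. The other is a matrix computation modelled on \cite{WWE}, where the exceptional case is settled for $\ell\geq5$. For $\ell=2$ we construct all the points of the kernel from Siegel units; an analogue at prime level is \cite[Ch.~II, \S12]{M77}.

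\begin{remark}
By Lemma \ref{lem:reduce}(1), Theorem \ref{thm:main} remains true for $\ell^2\mid N$ if $T_\ell\notin\fm$. It can fail when $\ell^2\mid N$ and $T_\ell\in\fm$. Indeed, the curve $y^2+xy+y=x^3+x^2-3x+1$ of conductor $50$ has a rational point of order $5$, and gives a rational Eisenstein prime containing $5$, $T_2-1$ and $T_5$. The formula would give $1$, whereas the dimension is always at least $2$. We do not determine the kernel when $\ell^2\mid N$ and $T_\ell\in\fm$. For $\ell=2$ we also leave open squarefree levels and non-rational Eisenstein primes.
\end{remark}

Section \ref{sec:background} collects standard facts and an Eisenstein congruence. Section \ref{sec:structure} studies the Tate module, and Section \ref{sec:proofs} proves the results above.

\section{Background}\label{sec:background}
Fix embeddings of $\ov\Q$ into $\mathbb C$ and into each $\ov\Q_p$. Let $I_p\subset G_p$ be the inertia group, $\p_p\in G_p$ an arithmetic Frobenius element, and $\kappa$ the $\ell$-adic cyclotomic character. For odd $\ell$, fix $\sigma_0\in I_\ell$ with $\kappa(\sigma_0)=-1$. We write $v$ for the $\ell$-adic valuation with $v(\ell)=1$.

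Let $\alpha_p,\beta_p:X_0(Np)\to X_0(N)$ be induced by $z\mapsto z$ and $z\mapsto pz$. As in \cite{Yoo}, we put $T_p=\beta_{p,*}\alpha_p^*$. If $p\nmid M$ and $T_p'$ is the operator of level $M$, then on $J_0(Mp)$ we have
\begin{equation}\label{eq:old}
T_p(\alpha_p^*x+\beta_p^*y)=\alpha_p^*(T'_px+py)-\beta_p^*x\qquad(x,y\in J_0(M)).
\end{equation}
By a theorem of Ribet \cite[Th.~4.3]{R84},
\begin{equation}\label{eq:ihara}
\alpha_p^*x+\beta_p^*y=0\iff x=-y\in\Sigma(M).
\end{equation}

Here $\Sigma(N)$ is the kernel of $J_0(N)\to J_1(N)$. By \cite{LO}, $G_\Q$ acts on it by the cyclotomic character, and $T_p$ acts as $p$ if $p\mid N$ and as $p+1$ otherwise. If $\ell$ is odd and $\ell^2\nmid N$, its $\ell$-primary part is the group of homomorphisms $(\Z/N\Z)^\times\to\mu_{\ell^\infty}$ that are trivial on the roots of $X^2+X+1$.

Put $J:=J_0(N)$. Let $\T$ be the completion of $\T(N)$ at $\fm$, and let $J_\fm$ and $\Sigma_\fm$ be the $\fm$-primary torsion of $J$ and $\Sigma(N)$. Let $H$ be the Tate module of $J_\fm$. The Weil pairing, twisted by the Fricke involution, identifies $H$ with $\Hom(J_\fm,\mu_{\ell^\infty})$ as a $\T[G_\Q]$-module. So $H/\fm H$ is the Cartier dual of $J[\fm]$. We use the following standard facts; see \cite[\S1.7 and Th.~3.1]{DDT} and \cite[Th.~2.5 and 2.6]{Ed}.
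\begin{enumerate}
\item[(a)] The module $H\otimes\Q$ is free of rank $2$ over $\T\otimes\Q$, so $\dim J[\fm]\geq2$. The determinant is $\kappa$, the trace $\tr$ takes values in $\T$, and $\tr(\p_p)=T_p$ for $p\nmid N\ell$. The Galois module $H\otimes\ov\Q_\ell$ is a direct sum of the representations attached to newforms. These are irreducible, and their prime-to-$\ell$ conductors divide $N$.
\item[(b)] Let $p\,\|\,N$ with $p\neq\ell$, and let $\tau\in I_p$. Then $T_p^2-\tr(\p_p)T_p+p=0$, and on $H$ we have
\[
(\tau-1)^2=(T_p^2-1)(\tau-1)=(\tau-1)(\p_p-T_p)=(\p_p-pT_p)(\tau-1)=0.
\]
Indeed, the $p$-old part is unramified and satisfies \eqref{eq:old}. On the $p$-new part $T_p^2=1$, and $G_p$ acts by $\mat{\kappa\lambda}{*}{0}{\lambda}$ with $\lambda$ unramified and $\lambda(\p_p)=T_p$.
\item[(c)] If $\ell\nmid N$ and $\fm$ is Eisenstein, then $T_\ell\notin\fm$. On each representation in (a), $G_\ell$ acts by $\mat{\kappa\lambda^{-1}}{*}{0}{\lambda}$, where $\lambda$ is unramified and $\lambda(\p_\ell)$ is the unit root of $X^2-T_\ell X+\ell$.
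\end{enumerate}
We also need one result of Yoo on cuspidal divisors (\cite{Yoo16}; see \cite[Prop.~2.1]{Yoo}).
\begin{enumerate}
\item[(d)] Let $N$ be squarefree and let $p_0\mid N$ be prime. There is a point of $J(\Q)$ on which $T_p$ acts as $1$ for $p=p_0$, as $p$ for $p\mid N/p_0$, and as $p+1$ for $p\nmid N$. Up to a power of $2$, its order is the numerator of $\frac1{24}(p_0-1)\prod_{p\mid N/p_0}(p^2-1)$.
\end{enumerate}

\begin{lemma}\label{lem:reduce}
Suppose that one of the following holds:
\begin{enumerate}
\item $p^2\mid N$ and $T_p\notin\fm$;
\item $p=\ell$ is odd, $\ell\,\|\,N$, $T_\ell\in\fm$, and $\fm$ is Eisenstein.
\end{enumerate}
Then $J[\fm]\simeq J_0(N/p)[\fn]$ for a maximal ideal $\fn$ of $\T(N/p)$ with the same residue field. The Hecke eigenvalues of $\fn$ and $\fm$ agree, except at $\ell$ in case (2).
\end{lemma}
\begin{proof}
In case (1), the two composites of $\alpha_p^*:J_0(N/p)\to J$ and $\beta_{p,*}:J\to J_0(N/p)$ are the operators $T_p$ of the two levels. So $\alpha_p^*$ is a Hecke-equivariant isomorphism on the parts of the $\ell$-power torsion where $T_p$ is invertible.

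In case (2), $J_\fm$ is $\ell$-old, because $T_\ell^2=1$ on the $\ell$-new quotient. At level $N/\ell$ the unit root in (c) equals $\frac12(\tr(\p_\ell)+\tr(\sigma_0\p_\ell))$. Hence, on the Eisenstein part, $T'_\ell$ lies in the $\Z_\ell$-algebra generated by the other Hecke operators. Thus exactly one maximal ideal $\fn$ contributes to $J_\fm$. Let $\pi\in\T(N/\ell)_\fn$ be the non-unit root of $X^2-T'_\ell X+\ell$. By \eqref{eq:old}, the map $x\mapsto\alpha_\ell^*(\pi x)-\beta_\ell^*x$ sends $J_0(N/\ell)_\fn$ onto $J_\fm$. Its composite with $\beta_{\ell,*}$ is the unit $\pi T_\ell'-\ell-1=\pi^2-1$. So it is an isomorphism, and it identifies the two completed Hecke rings.
\end{proof}

The next lemma provides the Eisenstein congruences we need. For $\psi=1$ it is essentially contained in \cite{Yoo19}.

\begin{lemma}\label{lem:eis}
Let $\ell$ be any prime with $\ell^2\nmid N$, and let $\cO$ be a finite unramified extension of $\Z_\ell$. Let $\psi$ be a primitive $\cO$-valued Dirichlet character, and let $\e$ be the primitive character attached to $\psi^2$. Let $N_1$ and $N_2>1$ be multiples of the conductor of $\psi$, with $N_1N_2\mid N$ and $\ell\nmid N_1$. Suppose that each prime $p\mid N$ with $p\nmid N_1$ satisfies $p\mid N_2$ and $p\,\|\,N$. Let $A$ be $\psi$ viewed modulo $N_1$, and let $B$ be $\psi^{-1}$ viewed modulo $N_2$. Put
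\[
a_n:=\sum_{cd=n}A(c)B(d)d,\qquad
\nu:=\tfrac12\,\nu_0\,L(-1,\e^{-1})\prod_{p\mid N_1}(p^2-\e(p)),
\]
where $\nu_0=N_2-1$ if $N_2$ is a prime not dividing $N_1$, and $\nu_0=1$ otherwise. If $v(\nu)>0$, then $T_n\mapsto a_n$ defines a ring homomorphism $\T(N)\to\cO/\nu$.
\end{lemma}
\begin{proof}
Put $\widehat B(y)=\sum_{b\bmod N_2}B(b)e^{-2\pi iby/N_2}$. Define $\Phi(x,y)=A(x/N_2)\widehat B(y)$ if $N_2\mid x$, and $\Phi(x,y)=0$ otherwise. Then $\Phi$ is invariant under right multiplication by $\Gamma_0(N)$, and it has mean zero since $N_2>1$. So, with Hecke's summation (cf.\ \cite[\S4.6]{DS}),
\[
E(z):=-\frac{N_2}{8\pi^2}\sum_{(x,y)\neq(0,0)}\frac{\Phi(x,y)}{(xz+y)^2}=a_0+\sum_{n\geq1}a_nq^n
\]
is a holomorphic modular form of weight $2$ on $\Gamma_0(N)$.

The residue of $E\,dq/q$ at a cusp $a/c$ of width $w$ is $-\frac{wN_2}{4\pi^2}\sum_{n\geq1}\Phi(-nc,na)n^{-2}$. Only multiples of $g:=N_2/\gcd(N_2,c)$ contribute to the sum. Let $P$ be the set of primes dividing $N_2$ but not $N_1$. Put $c_p(y)=p-1$ if $p\mid y$, and $c_p(y)=-1$ otherwise. The value $\Phi(-gnc,gna)$ vanishes unless $n$ is prime to $N_1$. In that case the Chinese remainder theorem shows that it equals $\xi\,\e(n)\prod_{p\in P}c_p(gna)$, where $\xi$ is an algebraic integer independent of $n$. Therefore the residue is
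\[
-\xi\cdot\Big(\frac{L(2,\e)}{4\pi^2}\prod_{p\mid N_1}\big(1-\e(p)p^{-2}\big)\Big)\cdot\Big(\frac{wN_2}{g^2}\prod_{p\in P}e_p\Big),
\qquad e_p=\begin{cases}p-1&\text{if }p\nmid c,\\ \e(p)p^{-1}-1&\text{if }p\mid c.\end{cases}
\]
By the functional equation, the first bracket is $\nu/\nu_0$ times an $\ell$-adic unit. The second bracket is $\ell$-integral. This is clear if $\ell\nmid N$. If $\ell\mid N$, then $\ell\,\|\,N_2$, and either $\ell\mid c$ and $\ell\nmid g$, or $\ell\nmid c$ and $\ell\mid w$. If $N_2=p$ is a prime not dividing $N_1$, then $\e=1$ and the second bracket is $\ell$-adically divisible by $p-1$. So all the residues are divisible by $\nu$.

Let $\mathcal X$ be the semistable model of $X_0(N)$ from \cite{DR}, over a large finite extension $\cO'$ of $\cO$, and let $\omega$ be its dualizing sheaf. The cusps are disjoint sections in the smooth locus, and there is an exact sequence
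\[
H^0(\mathcal X,\omega(\mathrm{cusps}))\xrightarrow{\ \mathrm{res}\ }\bigoplus_{\rm cusps}\cO'\xrightarrow{\ \mathrm{sum}\ }H^1(\mathcal X,\omega)=\cO'.
\]
Hence $E\,dq/q-\nu\eta$ is a regular differential for some $\eta\in H^0(\mathcal X,\omega(\mathrm{cusps}))$. As $\eta$ has integral $q$-expansion, we obtain a cusp form $f\equiv\sum_{n\geq1}a_nq^n\pmod\nu$. The map $T\mapsto a_1(Tf)\bmod\nu$ is additive and sends $T_n$ to $a_n$. It is multiplicative because the $a_n$ satisfy the Hecke relations of level $N$.
\end{proof}

\section{The structure of $J_0(N)[\fm]$}\label{sec:structure}

\subsection{The $q$-expansion of a torsion point}
In this subsection $N$ and $\ell$ are arbitrary. We use the model of $X_1(N)$ over $\Q$ whose rational functions have $q$-expansions in $\Q((q))$, and we write $J_1$ for its Jacobian. The Hecke operators, the diamond operators $\langle d\rangle$ and the map $J\to J_1$ are defined over $\Q$.

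Let $K$ be a finite extension of some $\Q_p$. The ring $B_K:=\cO_K[[q]][1/p]$ is a principal ideal domain with unit group $K^\times\times U_K$, where $U_K:=1+q\cO_K[[q]]$. Since modular forms on $\Gamma_1(N)$ have bounded denominators, the function field $K(X_1(N))$ lies in the fraction field of $B_K$. The valuation at a prime of $B_K$ restricts to an integer multiple of the order at a closed point of $X_1(N)_K$.

Let $n$ be a power of $\ell$ and let $x\in J_1[n]$ be the class of a divisor $D$. Write $nD=\dv(f)$, with $f$ defined over $K$. All valuations of $f$ at primes of $B_K$ are divisible by $n$, so
\begin{equation}\label{eq:factor}
f=c\cdot g^n\cdot u_x,\qquad c\in K^\times,\quad g\in\operatorname{Frac}(B_K)^\times,\quad u_x\in U_K.
\end{equation}
The class of $u_x$ modulo $U_K^n$ depends only on $x$. Let $\cN_p$ be the norm operator, given by $(\cN_pf)(q^p)=\prod_{\zeta^p=1}f(\zeta q)$. The function attached to $T_px$ is $\cN_pf\cdot(\langle p\rangle f)(q^p)$, where the second factor is omitted if $p\mid N$. With the same convention,
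\begin{equation}\label{eq:hecke}
u_{T_px}=\cN_p(u_x)\cdot u_{\langle p\rangle x}(q^p).
\end{equation}

Now take $K\subset\ov\Q_\ell$, and put $\ov U:=1+q\ov\F_\ell[[q]]$. Sending $x$ to $\ov{u_x}\otimes\frac1n$, where the bar denotes reduction, defines a $G_\ell$-equivariant homomorphism
\[
\ov u:J_1[\ell^\infty]\longrightarrow\ov U\otimes\Q_\ell/\Z_\ell.
\]
As $\ov U$ is torsion-free, the $\ell$-torsion of the target is $\ov U/\ov U^\ell$. The operator $q\frac d{dq}\log$ embeds this group in $\ov\F_\ell[[q]]$. If $\ov u(x)$ is killed by $\ell$, we write $\delta(x)=\sum b_nq^n$ for its image. Like every logarithmic derivative, it satisfies $b_{\ell n}=b_n^\ell$. By \eqref{eq:hecke},
\begin{equation}\label{eq:delta}
\delta(T_px)=\sum b_{pn}q^n+p\,\delta(\langle p\rangle x)(q^p),
\end{equation}
again without the last term if $p\mid N$. We apply $\ov u$ and $\delta$ to points of $J$ through the map $J\to J_1$.

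\begin{proposition}\label{prop:qexp}
Let $Z\subset J_1[\ell^\infty]$ be a subgroup stable under $G_\Q$, the diamond operators and $T_\ell$. If $T_\ell$ is injective on $Z$ and $\ov u(Z)=0$, then $Z=0$.
\end{proposition}
\begin{proof}
We may assume that $\ell Z=0$. Then $Z$ is finite and $T_\ell$ is bijective on it.

We first show that $u_x\in U_K^\ell$ for all $x\in Z$, where $K/\Q_\ell$ is large. Let $\varpi$ be a uniformizer of $K$, and let $U^{(i)}$ be the group of $u\in U_K$ with $u\equiv1\pmod{\varpi^i}$. The trace from $\cO_K[[q]]$ to $\cO_K[[q^\ell]]$ is divisible by $\ell$, so $\cN_\ell U^{(i)}\subset U^{(i+1)}$ for $i\geq1$, as in Coleman's theory \cite{Co}. Consider the compact cosets $u_xU_K^\ell$ for $x\in Z$. By hypothesis they all meet $U^{(1)}$. Suppose that they all meet $U^{(i)}$. Writing $x=T_\ell x'$ and using \eqref{eq:hecke}, we see by induction on $j$ that each of them contains an element of $U^{(i)}$ congruent to $1$ modulo $(\varpi^{i+1},q^{\ell^j})$. By compactness, they all meet $U^{(i+1)}$. By compactness again, they all contain $1$.

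Now let $x\in Z$. By Riemann--Roch, choose $D$ effective away from the cusp $\infty$. Then $f$ has no other pole, and we normalize its leading coefficient to be $1$. Its $q$-expansion has coefficients in a number field $L$, with bounded denominators. Let $F:=f^{1/\ell}\in L((q))$. This is a holomorphic function on the upper half plane, on which $\Gamma_1(N)$ acts through a character $\xi:\Gamma_1(N)\to\mu_\ell$. The character $\xi$ is trivial on parabolic elements, because the orders of $f$ at the cusps are divisible by $\ell$.

The coefficients of $F$ are integral at almost all primes of $L$. At every prime of $L$, the factor $u_x$ in \eqref{eq:factor} is an $\ell$-th power. Away from $\ell$ this is automatic, and above $\ell$ it follows from the first step applied to a Galois conjugate of $x$. Since $B_K$ is integrally closed, we get $F\in B_K[1/q]$. Thus $F$ has bounded denominators.

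By \cite[Th.~1.0.1]{CDT} and its extension to number fields given there, a modular form on a subgroup of finite index in $\mathrm{SL}_2(\Z)$, meromorphic at the cusps and with bounded denominators, is modular for a congruence subgroup. We apply this to $F$ times a power of the discriminant form. It follows that $\xi$ extends continuously to the closure of $\Gamma_1(N)$ in $\mathrm{SL}_2(\widehat\Z)$. This closure is topologically generated by $\mat1101$ and $\mat10N1$. Hence $\xi=1$, so $D=\dv(F)$ and $x=0$.
\end{proof}

\subsection{A generator of the Tate module}\label{sec:generator}

\begin{proposition}\label{prop:cyclic}
Suppose that $T_\ell\notin\fm$. There is an element $e\in H$ with the following properties.
\begin{enumerate}
\item The module $\T e$ is stable under $G_\ell$, and $I_\ell$ acts on it by $\kappa$.
\item The module $H':=\T[G_\Q]e$ is the annihilator of $\Sigma_\fm$. So $H'$ is dual to $J_\fm/\Sigma_\fm$, and $H/H'$ is the Cartier dual of $\Sigma_\fm$.
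\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y:=\ov u(J_\fm)$. By \eqref{eq:hecke} it is a quotient of $J_\fm$ as a $\T[G_\ell]$-module, and $I_\ell$ acts trivially on it. We claim that $\dim_kY[\fm]\leq1$.

Series that satisfy $b_{\ell n}=b_n^\ell$ and are independent over $\F_\ell$ are independent over $\ov\F_\ell$: in a shortest relation with one coefficient equal to $1$, every coefficient would satisfy $c^\ell=c$. So $\delta$ embeds $Y[\fm]\otimes\ov\F_\ell$ in $\ov\F_\ell[[q]]$. By \eqref{eq:delta}, $b_n(y)=b_1(T_ny)$. Hence $y\mapsto(T\mapsto b_1(Ty))$ embeds $Y[\fm]\otimes\ov\F_\ell$ in $\Hom_{\F_\ell}(k,\ov\F_\ell)$. This proves the claim.

By Nakayama's lemma, the submodule $\Hom(Y,\mu_{\ell^\infty})$ of $H$ is generated by one element $e$, and (1) holds. The annihilator of $H'$ is the largest $G_\Q$-stable subgroup of $J_\fm$ killed by $\ov u$. It contains $\Sigma_\fm$, and its image in $J_1$ is zero by Proposition \ref{prop:qexp}. This gives (2).
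\end{proof}

In the rest of this section, $\ell$ is odd, $\ell^2\nmid N$ and $\fm$ is Eisenstein. The reductions in Lemma \ref{lem:reduce} change neither side of the formulas in Theorem \ref{thm:main}. So we assume that
\begin{equation}\label{eq:reduced}
T_\ell\notin\fm,\qquad\text{and for $p\mid N$ we have }\ T_p\in\fm\iff p^2\mid N.
\end{equation}
Let $\cO$ be the ring of Witt vectors of $k$, so that $\T$ is an $\cO$-algebra.

Since $H'$ has finite index in $H$, the module $\T e$ is free of rank one. Proposition \ref{prop:cyclic}(1) therefore shows that exactly one constituent $\psi$ of $\rho_\fm$ is unramified at $\ell$. We also write $\psi$ for its Teichm\"uller lift, and $\e$ for the primitive character attached to $\psi^2$. By (a), the square of the conductor of $\psi$ divides $N$.

As $\sigma_0e=-e$ and $\det\sigma_0=-1$, we have $\tr(\sigma_0)=0$ and $\sigma_0^2=1$ on $H$. So $H=H^-\oplus H^+$ under $\sigma_0$, and each $H^\pm\otimes\Q$ is free of rank one over $\T\otimes\Q$. The group $G_\Q$ acts trivially on $H/H'$, so $H^-\subset H'$. Write $g\in G_\Q$ as a block matrix $\mat{a(g)}{b(g)}{c(g)}{d(g)}$. The diagonal entries are the scalars
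\begin{equation}\label{eq:ad}
a(g)=\tfrac12(\tr(g)-\tr(\sigma_0g)),\qquad d(g)=\tfrac12(\tr(g)+\tr(\sigma_0g))
\end{equation}
in $\T$. It follows that $H^-=\T e$. We regard $c(g)$ as the element $ge-a(g)e$ of $H^+$, and let $C$ be the $\T$-module generated by the $c(g)$. Then
\begin{equation}\label{eq:decomp}
H=\T e\oplus H^+,\qquad H'=\T e\oplus C,\qquad H^+/C\simeq\Hom(\Sigma_\fm,\mu_{\ell^\infty}).
\end{equation}
In particular, $C$ is a faithful $\T$-module.

If $\fm$ is of Shimura type, then $k=\F_\ell$, and \eqref{eq:reduced} forces $N$ to be squarefree and prime to $\ell$. For $p\neq\ell$, let $\tau_p\in I_p$ generate the maximal pro-$\ell$ quotient of $I_p$.

\begin{lemma}\label{lem:B}
Let $\fm$ be of Shimura type, and let $\mathcal B\subset\Hom_\T(H^+,\T e)$ be the $\T$-module generated by the $b(g)$. Then $\mathcal B\otimes\Q=\Hom_\T(H^+,\T e)\otimes\Q$, and $\mathcal B$ is generated by the $b(\tau_p)$ with $p\mid N$ and $p\equiv1\pmod\ell$. In particular, such a prime $p$ exists.
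\end{lemma}
\begin{proof}
If the first assertion failed, $H\otimes\Q$ would be reducible modulo a maximal ideal of $\T\otimes\Q$, contrary to (a).

Let $y\in H^+$ generate $H^+\otimes\Q$, and let $\phi:\mathcal B\to k$ be a non-zero $\T$-linear map. By \eqref{eq:ad}, $a\equiv\chi$ and $d\equiv1$ modulo $\fm$. Hence $c(g)b(h)=d(gh)-d(g)d(h)$ lies in $\fm$. So $\mathcal By\oplus\T y$ and $(\ker\phi)y\oplus\fm y$ are Galois stable, and their quotient $V$ is an extension of $\Z/\ell\Z$ by $\mu_\ell$. It is non-split, because $\sigma_0$ acts diagonally with distinct eigenvalues and $\phi\circ b\neq0$. Thus $V$ is given by a non-trivial element of $\Q^\times/\Q^{\times\ell}$.

This element has valuation divisible by $\ell$ at the prime $\ell$, since $V$ is a subquotient of some $J[\ell^n]$ and hence is finite flat at $\ell$. So $V$ is ramified at some $p\mid N$. By (b), $\p_p-pT_p$ kills $(\tau_p-1)V=\mu_\ell$, on which it acts as $p-p^2$. Therefore $p\equiv1\pmod\ell$, and $\phi(b(\tau_p))\neq0$. We conclude by Nakayama's lemma.
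\end{proof}

\subsection{The group of extensions}
Put $W:=(\cO\otimes\Q_\ell/\Z_\ell)(\e\kappa^{-1})$. For a finite set $S$ of primes different from $\ell$, let $\Sel_S(W)$ be the group of classes in $H^1(\Q,W)$ that are trivial on $G_\ell$ and unramified outside $S$. Since $W^{G_\ell}=0$ and each $W^{I_p}$ is divisible, we have
\[
\Sel_{\cS_\fm}(W)[\ell]=\Sel_\fm.
\]
Lengths below are taken over $\cO$.

\begin{lemma}\label{lem:selmer}
If $\e=1$, then $\Sel_\emptyset(W)=0$. For any $\e$, if $\Sel_S(W)\neq0$, then
\[
\len\Sel_S(W)\leq v\Big(L(-1,\e^{-1})\prod_{p\in S}(p^2-\e(p))\Big).
\]
\end{lemma}
\begin{proof}
There is an exact sequence
\begin{equation}\label{eq:ram}
0\to\Sel_\emptyset(W)\to\Sel_S(W)\to\bigoplus_{p\in S}H^1(I_p,W)^{G_p}\simeq\bigoplus_{p\in S}\cO/(p^2-\e(p)).
\end{equation}
Here $\e(p)=0$ if $\e$ is ramified at $p$, and the corresponding summand vanishes.

Suppose first that $(\ell,\e)\neq(3,1)$. Let $F_\infty$ be the field cut out by $\e$ and $\kappa$, let $\Gamma=\Gal(F_\infty/\Q)$, and let $X$ be the Galois group of the maximal unramified abelian pro-$\ell$ extension of $F_\infty$. Since $\sigma_0$ acts on $W$ as $-1$, we have $H^1(\Gamma,W)=0$. So $\Sel_\emptyset(W)$ embeds in $\Hom_\Gamma(X,W)$. Let $\omega$ be the Teichm\"uller lift of $\chi$. The character $\e\omega^{-1}$ is odd and different from $\omega$. The corresponding eigenspace of $X\otimes\cO$ has no non-zero finite submodule \cite[Prop.~13.28]{Wa}. By Mazur and Wiles \cite{MW}, its characteristic series is the one that represents $L_\ell(s,\e^{-1}\omega^2)$. Hence
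\[
\len\Hom_\Gamma(X,W)=v(L_\ell(-1,\e^{-1}\omega^2))=v(L(-1,\e^{-1})).
\]
Both assertions follow, since $\zeta(-1)=-1/12$.

Now let $\ell=3$ and $\e=1$. Then $W[3]=\mu_3$, and Kummer theory gives
\begin{equation}\label{eq:kummer}
\Sel_S(W)[3]=\Big\{x=\prod_{p\in S}p^{n_p}\in\Q^\times/\Q^{\times3}:\ x\equiv\pm1\ (\mathrm{mod}\ 9)\Big\}.
\end{equation}
In particular, $\Sel_\emptyset(W)=0$. As $v(\zeta(-1))=-1$, it remains to show that the last map in \eqref{eq:ram} is not surjective when $S\neq\emptyset$. A generator of $H^0(\Q,\Q_3/\Z_3(2))=\Z/3\Z$ gives a class $y\in H^1(\Q,\Z_3(2))$. Its restriction $y_p$ to each $G_p$ is non-zero, because $H^0(\Q_p,\Q_3(2))=0$. For $p\neq3$ the unramified subgroup of $H^1(\Q_p,W)$ vanishes, so $H^1(\Q_p,W)=H^1(I_p,W)^{G_p}$. Global reciprocity now gives $\sum_{p\in S}\langle c_p,y_p\rangle=0$ for all $c\in\Sel_S(W)$. By local duality this is a non-trivial condition.
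\end{proof}

\subsection{The kernel modulo the Shimura subgroup}
We attach to $\fm$ a pair $(N_1,N_2)$ as in Lemma \ref{lem:eis}. If $p^2\mid N$, put $p$ in both, with exponent the larger of $1$ and its exponent in the conductor of $\psi$. If $p\,\|\,N$, put $p$ in $N_1$ when $p\in\cS_\fm$, and in $N_2$ otherwise. This gives $N_2=1$ exactly when $\fm$ is of Shimura type. In that case we move a prime $p_0\equiv1\pmod\ell$ from $N_1$ to $N_2$, which is possible by Lemma \ref{lem:B}. In all cases,
\[
v(\nu)=v\Big(L(-1,\e^{-1})\prod_{p\in\cS_\fm}(p^2-\e(p))\Big).
\]

We have $T_p\equiv a_p\pmod\fm$ for all $p$. For $p\neq\ell$ this follows from (a), (b) and \eqref{eq:reduced}. For $p=\ell$, the relation $b_{\ell n}=b_n^\ell$ shows that $T_\ell$ acts as $\p_\ell$ on the group $Y[\fm]$ in the proof of Proposition \ref{prop:cyclic}. This group is Cartier dual to $\T e/\fm e$, so $\p_\ell$ acts on it by $\psi(\ell)$. Therefore the {\sf Eisenstein ideal}
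\[
I:=(T_n-a_n:n\geq1)\subset\T
\]
is contained in $\fm$, and $\T/I$ is a non-zero quotient of $\cO$.

By Chebotarev's theorem, $\tr\equiv\psi+\psi^{-1}\kappa\pmod I$. So \eqref{eq:ad} gives $a\equiv\psi^{-1}\kappa$ and $d\equiv\psi$ modulo $I$. The identity $a(gh)e=a(g)a(h)e+b(g)c(h)$ then shows that $b(g)C\subset Ie$. Hence we have an exact sequence of Galois modules
\begin{equation}\label{eq:ext}
0\to(C/IC)(\psi)\to H'/IH'\to(\T/I)(\psi^{-1}\kappa)\to0.
\end{equation}
Its cocycle is $z(g):=\psi(g)\kappa(g)^{-1}c(g)$, with values in $(C/IC)(\e\kappa^{-1})$.

\begin{proposition}\label{prop:universal}
The map $\phi\mapsto[\phi\circ z]$ is an isomorphism
\[
\Hom_\cO(C/IC,\ \cO\otimes\Q_\ell/\Z_\ell)\xrightarrow{\ \sim\ }\Sel_{\cS_\fm}(W).
\]
Both sides have length $v(\nu)$, and $\T/I\simeq\cO/\nu$. In particular, $\Hom_\T(C,k)\simeq\Sel_\fm$.
\end{proposition}
\begin{proof}
The cocycle $z$ vanishes on $G_\ell$ by Proposition \ref{prop:cyclic}(1), and on $I_p$ for $p\nmid N\ell$. Let $p\neq\ell$ be a prime divisor of $N$ outside $\cS_\fm$, so that $p\,\|\,N$, and let $\tau\in I_p$. Then $z(\tau)$ is the image of $(\tau-1)e$ in $H'/IH'$. By (b), it is killed by $T_p^2-1$ and by $\psi(p)-pT_p$. If both of these lay in $\fm$, we would have $T_p\equiv T_p^{-1}\equiv p\psi(p)^{-1}$, that is, $p\in\cS_\fm$. So $z(\tau)=0$, and the map is well defined.

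Suppose that $\phi\circ z$ is the coboundary of $w\in W$. Evaluating at $\sigma_0$ gives $2w=0$, so $\phi\circ z=0$. Since the values of $z$ generate $C/IC$, we get $\phi=0$. Thus the map is injective.

In particular $\Sel_{\cS_\fm}(W)\neq0$, so Lemma \ref{lem:selmer} shows that $C/IC$ is finite and that $v(\nu)>0$. The Fitting ideal of $C$ over $\T$ is contained in its annihilator, which is zero. So the Fitting ideal of $C/IC$ over $\cO$, which is generated by $\ell^{\len C/IC}$, maps to zero in $\T/I$. We obtain
\[
\len\T/I\ \leq\ \len C/IC\ \leq\ \len\Sel_{\cS_\fm}(W)\ \leq\ v(\nu)\ \leq\ \len\T/I,
\]
where the last two inequalities are Lemmas \ref{lem:selmer} and \ref{lem:eis}. So equality holds throughout. The final assertion follows by taking $\ell$-torsion.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
We may assume \eqref{eq:reduced}. Let $\Sel^J\subset\Sel_\fm$ be the image of the restriction map $\Hom_\T(H^+,k)\to\Hom_\T(C,k)\simeq\Sel_\fm$. By \eqref{eq:decomp},
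\begin{equation}\label{eq:dim}
\dim J[\fm]=1+\dim\Sigma(N)[\fm]+\dim\Sel^J.
\end{equation}
If $\Sigma_\fm=0$, then $H^+=C$ and $\Sel^J=\Sel_\fm$. This proves the theorem when $\fm$ is not of Shimura type. Suppose from now on that $\fm$ is of Shimura type. By Lemma \ref{lem:B} there are two cases.

\medskip
{\bf Case 1: at least two prime divisors of $N$ are $1$ modulo $\ell$.}
We must show that $\Sel^J=\Sel_\fm$. For a non-zero $c\in\Sel_\fm$, let $E_c$ be the corresponding extension of $\mu_\ell$ by $\Z/\ell\Z$. It has determinant $\chi$, so it is its own Cartier dual. An embedding $E_c\hookrightarrow J[\fm]$ thus gives a surjection $H/\fm H\to E_c$. Its restriction to $H^+$ is a functional whose class in $\Sel_\fm$ is a non-zero multiple of $c$. So it suffices to embed $E_c$ in $J[\fm]$ for $c$ in a spanning set.

Suppose that $c$ is unramified outside a divisor $M$ of $N$, and that $M$ has a prime factor which is $1$ modulo $\ell$. By Lemmas \ref{lem:selmer} and \ref{lem:eis}, $\T(M)$ has a maximal ideal $\fn$ of Shimura type. Dualizing \eqref{eq:ext} at level $M$ and using Proposition \ref{prop:universal}, we get
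\begin{equation}\label{eq:embed}
E_c\subset\big(J_0(M)_\fn/\Sigma(M)_\fn\big)[\fn].
\end{equation}

Assume first that $c$ is unramified at some prime $p\mid N$ with $p\equiv1\pmod\ell$, and take $M=N/p$. Let $V\subset J_0(M)_\fn$ be the preimage of $E_c$. By (d), $J_0(M)[\fn]$ contains a rational point $x_0$ of order $\ell$. The $\sigma_0$-fixed part of the right side of \eqref{eq:embed} is a line by \eqref{eq:decomp}. So the preimage of $\Z/\ell\Z\subset E_c$ is $V_0:=\langle x_0\rangle\oplus\Sigma(M)_\fn$. Now $\p_p-p$ maps $V$ into $V_0$, and it kills $\ell V\subset\Sigma(M)_\fn$. Hence $(\p_p-p)V\subset V_0[\ell]$, and $\p_p$ acts trivially on $V_0[\ell]$ since $p\equiv1\pmod\ell$. By the Eichler--Shimura relation,
\[
(T'_p-p-1)V=\p_p^{-1}(\p_p-1)(\p_p-p)V=0.
\]
Let $\gamma=\alpha_p^*-\beta_p^*$. By \eqref{eq:ihara}, $\gamma(V)\simeq E_c$. By \eqref{eq:old}, $T_p-1$ kills $\gamma(V)$. The other Hecke operators commute with $\gamma$. Therefore $\gamma(V)\subset J[\fm]$, and $c\in\Sel^J$.

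If $\ell\geq5$, then Proposition \ref{prop:universal} and a comparison of lengths show that the last map in \eqref{eq:ram} is an isomorphism for $S=\cS_\fm$. So $\Sel_\fm$ is spanned by classes ramified at a single prime, and the previous paragraph applies to each of them.

If $\ell=3$, then by \eqref{eq:kummer} the group $\Sel_\fm$ is spanned by primes $p\equiv\pm1\pmod9$ and by elements $p_1p_2^{\pm1}$ with $p_1,p_2\not\equiv\pm1\pmod9$. The only class not yet covered is $c=p_1p_2^{\pm1}$, when $p_1$ and $p_2$ are the only prime divisors of $N$ that are $1$ modulo $3$. Take $M=p_1p_2$. Then $\Sigma(M)_\fn=0$, so $E_c\subset J_0(M)[\fn]$ by \eqref{eq:embed}. We add the other primes $r\mid N$ to the level one at a time, using $x\mapsto r\alpha_r^*x-\beta_r^*x$. By \eqref{eq:old}, $T_r$ acts as $r$ on the image of $E_c$. By \eqref{eq:ihara}, the map is injective on $3$-torsion, since $r\not\equiv1\pmod3$. So $E_c$ embeds in $J[\fm]$.

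\medskip
{\bf Case 2: $\fm$ is exceptional.}
Write $p=p_0$, $\tau=\tau_p$ and $\p=\p_p$. If $N=p$, then $\dim J[\fm]=2$ by Mazur \cite{M77}, which agrees with our formula since $\Sel_\emptyset(W)=0$. So assume that $N\neq p$. Then $\Sigma_\fm$ is cyclic of order $\ell^{v(p-1)}$.

By Lemma \ref{lem:B}, $b(\tau)$ generates $\mathcal B$, and there is a generator $e'$ of $H^+\otimes\Q$ with $b(\tau)e'=e$. Then $H^+=\fb e'$ and $C=\fc e'$ for ideals $\fc\subset\fb$ of $\T$. In the basis $e,e'$, all the matrix entries of $G_\Q$ lie in $\T$, and $\fc$ is generated by the lower left entries $c(g)$. Put $y:=a(\tau)-1\in I$. By (b) we have $T_p=1$ and
\[
\tau-1=\begin{pmatrix}y&1\\-y^2&-y\end{pmatrix},\qquad(\tau-1)\p=\tau-1,\qquad\p(\tau-1)=p(\tau-1).
\]
The last two relations give $c(\p)=y(1-a(\p))$ and $a(\p)=p+b(\p)y$. Hence
\begin{equation}\label{eq:relation}
y^2=-c(\tau),\qquad(p-1)y=-c(\p)+b(\p)c(\tau).
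\end{equation}

We claim that $\fb=I=\fc+\T y$. By (d) and Proposition \ref{prop:universal}, $J_\fm$ contains a rational point of order $\#\T/I$ killed by $I$. Its annihilator in $H$ is $Ie\oplus H^+$, and it is Galois stable. Applying $\tau$ gives $\fb\subset I$. In particular, $\fc+\T y\subset I$.

Modulo $\fc+\T y$, the entry $d$ is a character with pro-$\ell$ image. It is unramified outside $N$ by Proposition \ref{prop:cyclic}(1), and it is trivial on $\tau$. No prime divisor of $N/p$ is $1$ modulo $\ell$, so $d\equiv1$ by class field theory. Thus $\tr\equiv1+\kappa$. Now (a), (b) and (c) give $T_r\equiv r+1$ for $r\nmid N$, and $T_r\equiv r$ for $r\mid N/p$; in the latter case we use that $T_r-1$ is a unit. So $I=\fc+\T y$.

By \eqref{eq:relation}, $I/\fc$ is killed by $I$ and by $p-1$. So it is a cyclic group, generated by $y$, of order at most $\ell^{v(p-1)}$. But its subgroup $\fb/\fc$ has order $\#\Sigma_\fm=\ell^{v(p-1)}$. This proves the claim, and shows that $I/\fc\simeq\Z_\ell/(p-1)$.

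We now have $I^2=I\fc+\T c(\tau)$. By \eqref{eq:relation}, $I/I^2$ is the quotient of $(\fc/I^2)\oplus\Z_\ell$ by the single element $(c(\p),\,p-1)$. As $\ell\mid p-1$, we get
\[
H^+/\fm H^+\simeq I/\fm I\simeq\F_\ell\ \oplus\ \fc/(\fm\fc+\T c(\tau)+\T c(\p)).
\]
The group $G_p$ acts trivially on $\F_\ell(\chi^{-1})$, so a class in $\Sel_\fm$ is trivial on $G_p$ exactly when its cocycle vanishes at $\tau$ and $\p$. By Proposition \ref{prop:universal}, the last summand is therefore dual to $\{c\in\Sel_\fm:c|_{G_p}=0\}$. Since $H=\T e\oplus H^+$, the theorem follows.\qed

\subsection{Proofs of Corollary \ref{cor:explicit} and Theorem \ref{thm:yoo}}
Let $\psi^2=1$. For $\ell=3$, the dimension of $\Sel_\fm$ is read off from \eqref{eq:kummer}. For $\ell\geq5$, Proposition \ref{prop:universal} and \eqref{eq:ram} give $\Sel_{\cS_\fm}(W)\simeq\bigoplus_{p\in\cS_\fm}\cO/(p^2-1)$, so $\dim\Sel_\fm=w$.

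For $\fm=\fm_\ell(s,t,u)$ with $\ell\nmid6N$, we have $w=s_0+t+u_1$. If $u\geq1$, then $\fm$ is not of Shimura type, and Theorem \ref{thm:main} gives $1+s_0+t+u_1$. If $u=0$ and $s=s_0\geq2$, then $\fm$ is not exceptional and $\dim\Sigma(N)[\fm]=s$, so we get $1+2s+t$.\qed

\subsection{Proof of Theorem \ref{thm:two}}
Now $\ell=2$ and $k=\F_2$. Let $P$ be the product of the odd primes $p\,\|\,N$, let $Q>1$ be the product of the primes whose squares divide $N$, and put $M=PQ$. Fix a prime $r\mid Q$. Since $T_r\in\fm$ acts on $\Sigma(N)$ as the odd number $r$, we have $\Sigma_\fm=0$. So $H=\T[G_\Q]e$ by Proposition \ref{prop:cyclic}.

By the Cayley--Hamilton theorem, every $g\in G_\Q$ satisfies $g^2=1$ on $H/\fm H$. So $G_\Q$ acts on it through an elementary abelian $2$-group. The group $G_2$ fixes the generator $e$ modulo $\fm$, hence acts trivially. Thus the action factors through $G/\langle\p_2\rangle$. Together with (b), this gives a surjection
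\[
\Lambda\twoheadrightarrow H/\fm H.
\]
It remains to prove that $\#J[\fm]\geq\#\Lambda$.

We may assume that $N$ is odd. Indeed, $\dim\Lambda\geq\dim J[\fm]\geq2$, so $G\neq\langle\p_2\rangle$. This means that $M$ is not a prime congruent to $\pm3$ modulo $8$, so $v\big(\frac1{24}\prod_{p\mid M}(p^2-1)\big)>0$. If $N$ is even, Lemma \ref{lem:eis} with $\psi=1$ and $(N_1,N_2)=(M,Q)$ shows that the analogous ideal $\fn$ of level $N/2$ is maximal. By \eqref{eq:old} and \eqref{eq:ihara}, $\alpha_2^*-\beta_2^*$ embeds $J_0(N/2)[\fn]$ in $J[\fm]$.

So let $N$ be odd. From here on, $s$ and $t$ denote elements of $(\Z/M\Z)^\times$, and $\sigma_t$ is the image of $t$ in $G$. Let $a_n\in\F_2$ be the image of $T_n$, and put $\ov E:=\sum_{n\geq1}a_nq^n$. Fix a linear map $F:\Lambda\to\F_2$. We shall construct a point $y\in J[\fm]$ such that
\begin{equation}\label{eq:goal}
\delta(gy)=F(g)\ov E\qquad\text{for all }g\in G_\Q.
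\end{equation}
Different $F$ give different $y$, so this will finish the proof.

\begin{lemma}\label{lem:Phi}
There is an even function $\Phi:(\Z/M\Z)^2\to\F_2$, with $\Phi(d,m)=0$ unless $dm$ is prime to $Q$, such that
\[
K_\Phi(n;s,t):=\sum_{dm=n}\Phi(sd,tm)=F(\sigma_{st})
\]
for all $s,t$ and all positive integers $n$ dividing a power of $P$.
\end{lemma}
\begin{proof}
Let $D:=(\Z/Q\Z)^\times\times\prod_{p\mid P}\F_p^\times/\F_p^{\times2}$, a quotient of $(\Z/M\Z)^\times$. For $p\mid P$, let $\tau_p$ generate the factor at $p$, and let $\hat p\in D$ have component $1$ at $p$ and component $p$ elsewhere. In $\F_2[D\times D]$ put
\[
x_p=(\tau_p,1)-1,\qquad y_p=(1,\tau_p)-1,\qquad A_p=(\hat p,1),\qquad B_p=(1,\hat p).
\]
Let $R$ be the quotient of the polynomial ring $\F_2[D\times D][U_p:p\mid P]$ by the elements
\begin{equation}\label{eq:R}
x_py_p,\qquad x_p(U_p-B_p),\qquad y_p(U_p-A_p),\qquad(U_p-A_p)(U_p-B_p).
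\end{equation}
Its linear dual $R^\vee$ is the space of functions $K(n;s,t)$, with $s,t\in D$, that are killed by \eqref{eq:R}. Here $D\times D$ acts by translation and $U_p$ replaces $n$ by $pn$.

Let $R_Q:=\F_2[(\Z/Q\Z)^\times\times(\Z/Q\Z)^\times]$, and let $\fa\subset R$ be the nilpotent ideal generated by the $x_p$ and $y_p$. We have $x_p^2=y_p^2=x_py_p=0$. The other three relations lower the degree in the $U_p$ without lowering the degree in the $x_p,y_p$. So $\fa^j$ is spanned over $R_Q$ by those monomials
\[
\prod_{p\mid P}z_p,\qquad z_p\in\{1,U_p,x_p,y_p\},
\]
that have at least $j$ factors $x_p$ or $y_p$. In particular, $\dim R\leq4^{\omega(P)}\dim R_Q$, where $\omega(P)$ is the number of primes dividing $P$.

Let $\lambda_p$ be the indicator function of the quadratic non-residues modulo $p$. Consider the functions
\[
\Phi(d,m)=g(d,m)\prod_{p\mid P}f_p(d,m),\qquad f_p\in\{1,\ \mathbf 1_{p\mid d},\ \lambda_p(d),\ \lambda_p(m)\},
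\]
where $g$ is a function on $(\Z/Q\Z)^2$ supported on pairs of units. We claim that $K_\Phi\in R^\vee$. If $f_p=\lambda_p(d)$, then $K_\Phi$ is killed by $y_p$ and $U_p-B_p$. If $f_p=\lambda_p(m)$, it is killed by $x_p$ and $U_p-A_p$. In the other two cases it is killed by $x_p$ and $y_p$. Moreover, for $p\nmid n$ its value at $p^jn$ is then $\sum_iA_p^iB_p^{j-i}K_{\Psi}(n;s,t)$, where $\Psi$ is $\Phi$ with the factor $f_p$ omitted, and the sum is over $0\leq i\leq j$ or over $1\leq i\leq j$. Both sequences are killed by $(U_p-A_p)(U_p-B_p)$. This proves the claim.

Next suppose that $\sum_fK_{g_f\prod f_p}=0$, where $f$ runs over all the choices $(f_p)_p$ and some $g_f\neq0$. Among the $f$ with $g_f\neq0$, choose one whose set of factors $\lambda_p(d),\lambda_p(m)$ is maximal. Among those with exactly these $\lambda$-factors, choose one for which $n:=\prod_{f_p=\mathbf 1_{p\mid d}}p$ is minimal. Apply $x_p$ for each factor $\lambda_p(d)$ and $y_p$ for each factor $\lambda_p(m)$, and evaluate at $n$. Only the chosen $f$ contributes, and we get $g_f(ns,t)=0$ for all $s,t$. This is a contradiction.

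So the $K_\Phi$ span a space of dimension $4^{\omega(P)}\dim R_Q$. Hence they span $R^\vee$, and the monomials above form an $R_Q$-basis of $R$. The element $\iota=(-1,-1)\in D\times D$ acts on the free $R_Q$-modules $\fa^j/\fa^{j+1}$ through its component at $Q$, which has order $2$. Therefore $R$ and $R^\vee$ are free over the group algebra of $\langle\iota\rangle$.

Finally, $(s,t)\mapsto\sigma_{st}$ and $U_p\mapsto1$ define a ring homomorphism $R\to\Lambda$ that sends $\iota$ to $1$. So $F(\sigma_{st})$ is an $\iota$-invariant element of $R^\vee$. By freeness it equals $(1+\iota)K_{\Phi'}$ for some sum $\Phi'$ of functions as above. Take $\Phi(d,m)=\Phi'(d,m)+\Phi'(-d,-m)$.
\end{proof}

\begin{lemma}\label{lem:unit}
There is a point $x\in J_1[2]$ with $\delta(g\langle d\rangle x)=F(g)\ov E$ for all $g\in G_\Q$ and all $d\in(\Z/N\Z)^\times$.
\end{lemma}
\begin{proof}
Take $\Phi$ as in Lemma \ref{lem:Phi}. For odd $n$ we have
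\[
\sum_{dm=n}\Phi(d,tm)=a_nF(\sigma_t).
\]
Indeed, both sides vanish unless $n$ is prime to $Q$. In that case let $n'$ be the prime-to-$P$ part of $n$. The left side is $F(\sigma_{n't})$ times the number of divisors of $n'$. This number is congruent to $a_n$, and it is odd only if $n'$ is a square.

Let $\zeta=e^{2\pi i/M}$, with reduction $\ov\zeta\in\ov\F_2$. Since $F(\sigma_{2t})=F(\sigma_t)$, there is an idempotent $\theta\in\Z[\zeta]/2$ which $\zeta\mapsto\ov\zeta^{\,t}$ sends to $F(\sigma_t)$, for every $t$. Put $h(d,b)=\sum_{m\bmod M}\Phi(d,m)\ov\zeta^{\,-bm}$. By Fourier inversion,
\begin{equation}\label{eq:h}
h(-d,-b)=h(d,b),\qquad h(0,b)=0,\qquad\sum_{b\bmod M}h(d,b)=0,
\end{equation}
and $\sum_{dm=n}\sum_bh(d,b)\otimes\zeta^{bm}=a_n\otimes\theta$ in $\ov\F_2\otimes\Z[\zeta]$ for all odd $n$. After applying an $\F_2$-linear projection $\ov\F_2\to\F_2$, we may assume that $h$ takes values in $\F_2$. As $M$ is odd, we can lift $h$ to a function with values in $M\Z$ that still satisfies \eqref{eq:h}. Put
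\[
f_0:=\prod_{d\geq1}\ \prod_{b\bmod M}(1-q^d\zeta^b)^{h(d,b)}.
\]
Then $q\frac d{dq}\log f_0\equiv\theta\ov E\pmod2$. For odd exponents this is the identity just proved. For even exponents it follows from $b_{2n}=b_n^2$ and $a_{2n}=a_n$.

By \eqref{eq:h} and the product formula for Klein forms, $f_0$ is a constant multiple of
\[
\prod_{0<d<M/2}\ \prod_{0\leq b<M}\mathfrak k_{(d/M,\,b/M)}(Mz)^{h(d,b)}.
\]
For odd $M$, the $M$-th power of such a Klein form is modular on $\Gamma(M)$ \cite[Ch.~2, \S1]{KL}. The total weight is zero by \eqref{eq:h}. So $f_0$ is a modular unit on $\Gamma_0(M^2)\cap\Gamma_1(M)$. For $p\mid P$, the operator $\cN_p$ lowers the exponent of $p$ in the $\Gamma_0$-level from $2$ to $1$. It preserves our congruence, because $a_{pn}=a_n$. Applying all these operators gives a modular unit $f\in1+q\Z[\zeta][[q]]$ on $\Gamma_1(N)$ with $q\frac d{dq}\log f\equiv\theta\ov E\pmod2$.

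The curves $X_1(N)$ and $X_0(N)$ have good reduction at $2$, and the cusps remain distinct. Since $\fm$ is maximal, $\ov E\,dq/q$ is a regular differential on $X_0(N)_{\F_2}$. Its pullback $\eta$ to $X_1(N)_{\F_2}$ is regular and is fixed by the diamond operators. For $g\in G_\Q$, the conjugate $gf$ is a unit on the integral model of $Y_1(N)$ at $2$, and its reduction has logarithmic differential $F(g)\eta$. Taking residues shows that $f$ has even order at every cusp. The class $x$ of $\frac12\dv(f)$ has the required property.
\end{proof}

\begin{lemma}\label{lem:descent}
If $x\in J_1[2]$ is fixed by the diamond operators and $T_rx=0$, then $x$ is the image of a point of $J[2]$.
\end{lemma}
\begin{proof}
View $x$ as a homomorphism $\Gamma_1(N)\to\F_2$. It is invariant under $\Delta:=\Gamma_0(N)/\Gamma_1(N)$. Consider the exact sequence
\[
0\to H^1(\Delta,\F_2)\to H^1(\Gamma_0(N),\F_2)\to H^1(\Gamma_1(N),\F_2)^\Delta\to H^2(\Delta,\F_2).
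\]
The operator $T_r$ is restriction along one embedding $\Gamma_0(Nr)\to\Gamma_0(N)$, followed by corestriction along another. Both embeddings have index $r$, and they induce the same surjection onto $\Delta$. So $T_r$ acts on this sequence, and it acts as $r=1$ on the two groups $H^i(\Delta,\F_2)$. It follows that $x$ extends to a homomorphism $\xi:\Gamma_0(N)\to\F_2$. Replacing $\xi$ by $\xi-T_r\xi$, we may assume that $T_r\xi=0$.

As $(T_r\xi)(-1)=r\,\xi(-1)$, we have $\xi(-1)=0$. So $\xi$ is the character of $\sqrt f$ for a function $f$ on $X_0(N)$, whose divisor becomes even on $X_1(N)$. Since $N$ is odd, the map $X_1(N)\to X_0(N)$ has odd ramification indices except above the elliptic points of order $2$. So $Z:=\dv(f)\bmod2$ is supported on these points. Also $\beta_{r,*}\alpha_r^*Z=0$, because $T_r\xi=0$.

As $r\mid N$ is odd, the curves $X_0(Nr)$ and $X_0(N)$ have the same number of elliptic points of order $2$. The maps $\alpha_r$ and $\beta_r$ have odd degree, so they are surjective, hence bijective, on these points. All other points above them have ramification index $2$. Thus $\beta_{r,*}\alpha_r^*$ permutes the elliptic points modulo $2$, and $Z=0$. The class of $\frac12\dv(f)$ is the required point.
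\end{proof}

We can now finish the proof. Let $\fm_1$ be the maximal ideal generated by $2$, the $T_p-a_p$ and the $\langle d\rangle-1$, in the polynomial ring over $\Z$ on these operators. Take $x$ as in Lemma \ref{lem:unit}. By \eqref{eq:delta}, we have $\delta(g\langle d\rangle Tx)=0$ for all $T\in\fm_1$ and all $g,d$. The projection of $J_1[2]$ onto its $\fm_1$-primary part is given by an operator congruent to $1$ modulo $\fm_1$. So we may replace $x$ by its $\fm_1$-primary component.

Then the Galois module generated by $\fm_1x$ satisfies the hypotheses of Proposition \ref{prop:qexp}, because $a_2=1$. Hence $\fm_1x=0$. By Lemma \ref{lem:descent}, $x$ is the image of a point $y\in J[2]$, which we may take in $J_\fm$. Since $\Sigma_\fm=0$, the map $J_\fm\to J_1$ is injective. Therefore $y$ lies in $J[\fm]$, and it satisfies \eqref{eq:goal}.\qed

\begin{thebibliography}{99}
\bibitem{CDT} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025); arXiv:2109.09040.
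\bibitem{Co} R. Coleman, \emph{Division values in local fields}, Invent. Math. 53 (1979).
\bibitem{DDT} H. Darmon, F. Diamond and R. Taylor, \emph{Fermat's last theorem}, Current Developments in Mathematics 1995, International Press.
\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.
\bibitem{DS} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Springer, 2005.
\bibitem{Ed} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. 109 (1992).
\bibitem{KL} D. Kubert and S. Lang, \emph{Modular units}, Springer, 1981.
\bibitem{Ku} M. Kurihara, \emph{Ideal class groups of cyclotomic fields and modular forms of level 1}, J. Number Theory 45 (1993).
\bibitem{KuL} C. Kurth and L. Long, \emph{On modular forms for some noncongruence subgroups of $\mathrm{SL}_2(\Z)$ II}, arXiv:0809.0020.
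\bibitem{LO} S. Ling and J. Oesterl\'e, \emph{The Shimura subgroup of $J_0(N)$}, Ast\'erisque 196--197 (1991).
\bibitem{M77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem{MW} B. Mazur and A. Wiles, \emph{Class fields of abelian extensions of $\Q$}, Invent. Math. 76 (1984).
\bibitem{R76} K. Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976).
\bibitem{R84} K. Ribet, \emph{Congruence relations between modular forms}, Proc. ICM (Warsaw, 1983), PWN, 1984.
\bibitem{Va} V. Vatsal, \emph{Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves}, J. Inst. Math. Jussieu 4 (2005).
\bibitem{WWE} P. Wake and C. Wang-Erickson, \emph{The Eisenstein ideal with squarefree level}, Adv. Math. 380 (2021); arXiv:1804.06400.
\bibitem{Wa} L. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.
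\bibitem{Yoo16} H. Yoo, \emph{On Eisenstein ideals and the cuspidal group of $J_0(N)$}, Israel J. Math. 214 (2016); arXiv:1502.01571.
\bibitem{Yoo19} H. Yoo, \emph{On rational Eisenstein primes and the rational cuspidal groups of modular Jacobian varieties}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1510.03016.
\bibitem{Yoo} H. Yoo, \emph{The kernel of a rational Eisenstein prime at non-squarefree level}, arXiv:1712.01717.
\end{thebibliography}

\end{document}
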